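\documentclass[12pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\A}{\mathbb{A}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\hf}{[\tfrac12]}
\newcommand{\tH}{\widetilde{H}}
\newcommand{\tp}[1]{{}^{t}#1}
\newcommand{\et}{\text{\'et}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\End}{End}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
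\numberwithin{equation}{section}

\title{Extendability of quadratic modules over a polynomial extension of an arbitrary commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $A$ be any commutative ring in which $2$ is invertible, and let $h$ be the hyperbolic plane. We prove that if a quadratic $A[T]$-space $Q$ is extended from $A$ as a module, then $Q\perp h$ is extended from $A$ as a quadratic space. Ambily and Rao showed this for $Q\perp h^d$ when $A$ is an equicharacteristic regular local ring of dimension $d$. Over an arbitrary local ring we also obtain a necessary and sufficient condition for a space with isotropic reduction to be extended. In odd rank, the condition is that the underlying module be free.
\end{abstract}

\section{Introduction}

Throughout, $A$ is a commutative ring containing $\frac12$ and $h$ is the hyperbolic plane. Suppose that a quadratic space $Q$ over $A[T]$ is extended from $A$ as a module. By a theorem of M.~Karoubi, $Q\perp h^n$ is then extended as a quadratic space for large $n$. How many hyperbolic planes are needed? For Noetherian $A$ of dimension $d$, A.~A.~Suslin and V.~I.~Kopeiko \cite{SK} showed that $d+1$ suffice. R.~A.~Rao \cite{Rao} lowered this to $d$ for the local rings of smooth varieties over an infinite field, and A.~A.~Ambily and Rao \cite{AR} did so for all equicharacteristic regular local rings. Over these rings the hypothesis on the module is automatic, by the theorems of H.~Lindel and D.~Popescu. R.~Parimala's examples \cite{Pa} over $A=\mathbb{R}[X]$ show that one cannot take $n=0$.

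The regular case has since been absorbed into the theory of torsors under isotropic groups. Witt index $\geq1$ for $Q/TQ$ is enough when $A$ is a regular ring containing a field, by work of A.~Asok, M.~Hoyois and M.~Wendt \cite{AHW}, A.~Stavrova \cite{St} and K.~\v{C}esnavi\v{c}ius \cite{Ce2}. N.~Guo and F.~Liu \cite{GL,Liu} treated unramified regular rings of mixed characteristic. For regular rings of dimension two, see \cite{Pa2,St2}. All these arguments depend on regularity. For general Noetherian rings, the best bound we know of in the literature is still $d+1$.

In this article we show that one plane is always enough (Theorem~\ref{Main}):
\begin{quote}
\emph{For every ring $A$ containing $\frac12$, if the module underlying a quadratic $A[T_1,\dots,T_n]$-space $Q$ is extended from $A$, then $Q\perp h$ is extended from $A$.}
\end{quote}
The ring need not be regular, Noetherian or equicharacteristic. We deduce this from a criterion over local rings (Theorem~\ref{Local}): if $Q/TQ$ is isotropic, then $Q$ is extended if and only if it is free and, in even rank, has a basis containing a vector whose length is a unit. The additional condition in even rank cannot be dropped over singular rings (Remark~\ref{Sharp}). If the module is only stably extended, as it always is over a regular ring, ramified or not, then $\max(1,\lceil d/2\rceil)$ planes suffice (Corollary~\ref{Dim}).

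The idea of the proof is to take a square root of the Gram matrix, as one does in the polar decomposition. We replace $\Spec A[T]$ by its henselization in an affine space, where $\A^1$-homotopy theory is available. In \S3 we show that $2$-primary obstructions vanish on this henselization. The argument is modelled on the rigidity theorems of Suslin, O.~Gabber and V.~Voevodsky \cite{Ga1,SV}, but it has to deal with sheaves that have no transfers. In \S4 we show that, for odd $r$, the group $\SO_r$ becomes a direct factor of $\SL_r$ up to homotopy once $2$ is inverted. In topology this is due to B.~Harris \cite{Ha}. For motivic splittings of this kind, see the work of Asok, J.~Fasel and M.~J.~Hopkins \cite{AFH}.

These two steps take place over a field. To patch characteristic $0$ with characteristic $p$, and to reduce to split forms, we use a Local-Global Principle for the \'etale topology, which we prove in \S5. For the $K$-theory of polynomial rings such a principle is due to T.~Vorst and W.~van der Kallen (see \cite{vdK}). Our argument combines Quillen's dilation trick with torsors on the projective line, as Liu does in \cite{Liu}. The main results are in \S6.

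\section{Preliminaries}

Rings are commutative and contain $\frac12$. A \emph{quadratic space} is a finitely generated projective module with a non-singular quadratic form $q$. The \emph{length} of a vector $v$ is $q(v)$. A space over a local ring is \emph{isotropic} if its Witt index is at least $1$. An object over $A[T]$ is \emph{extended} if it is isomorphic to the base change of its reduction modulo $T$.

We use the following known results.

\begin{enumerate}[label=(A\arabic*)]
\item\label{Quillen} (Quillen patching; see \cite[\S5.1]{Ce1}.) A quadratic space over $A[T]$, or a torsor over $A[T]$ under a special orthogonal $A$-group, is extended if it is extended over $A_{\mathfrak m}[T]$ for every maximal ideal $\mathfrak m$.
\item\label{Karoubi} (Karoubi; see \cite[Chapter VII]{Lam}.) The Witt groups of $A$ and $A[T]$ coincide. A quadratic $A[T]$-space whose module is stably extended is stably extended.
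\item\label{Horrocks} (\cite[Theorem 4.2]{CF}.) Let $q_0$ be a quadratic space of rank $\geq3$ over a ring $R$, isotropic over every local ring of $R$. An $\SO(q_0)$-torsor over $\mathbb{P}^1_R$ that is trivial along the section at infinity is trivial on its complement.
\item\label{Hensel} (\cite{El,Ga2}.) Let $(R,I)$ be a henselian pair. Points of smooth affine $R$-schemes lift from $R/I$ to $R$, and so do finitely generated projective modules. Torsion \'etale sheaves on $\Spec R$ have the same cohomology on $\Spec R$ and on $\Spec R/I$.
\end{enumerate}
We also use Witt cancellation over local rings \cite{Roy} and the equality $H^1_{\et}(A[T],\mu_2)=H^1_{\et}(A,\mu_2)$.

Now let $F$ be an infinite perfect field of characteristic $\neq2$ in which $-1$ is a square. A \emph{motivic space} is a pointed $\A^1$-local Nisnevich sheaf of spaces on smooth $F$-schemes. A smooth scheme is identified with its $\A^1$-localization, and $\pi_i$ denotes the $\A^1$-homotopy sheaf. We evaluate on filtered limits of smooth affine schemes by passing to the colimit. Unless marked otherwise, cohomology is Nisnevich cohomology, and a \emph{sheaf} is a strictly $\A^1$-invariant Nisnevich sheaf of abelian groups. Sheaves form an abelian category, and abelian homotopy sheaves $\pi_i$, $i\geq1$, belong to it \cite{Mo}.

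\begin{enumerate}[label=(B\arabic*)]
\item\label{Degree} (\cite{Mo}.) For $n\geq2$, the space $\A^n\setminus0\simeq S^{n-1}\wedge\Gm^{\wedge n}$ is $(n-2)$-connected, with $\pi_{n-1}=\mathbf K_n^{MW}$. Its self-maps are classified by their degree in $GW(F)$. Squaring one coordinate has degree $1+\langle-1\rangle=2$.

\item\label{RS} (\cite[Chapters 3--5]{Mo}.) Let $M$ be a sheaf, with contractions $M_{-j}$. For smooth $X$, the groups $H^i(X,M)$ are computed, compatibly with smooth pull-back, by the Rost--Schmid complex
\[
RS^i(X,M)=\bigoplus_{x\in X^{(i)}}M_{-i}\bigl(F(x);\ \omega_{F(x)/F}\otimes\omega_{X/F}^{-1}\bigr).
\]
For $i\geq1$, the component of the differential from $x$ to $x'$ is $\sum_v\Tr_{F(v)/F(x')}\circ\,\partial_v$, where $v$ runs over the points above $x'$ of the normalization of $\overline{\{x\}}$. For $j\geq 1$, a unit $a$ gives operators $[a]\colon M_{-j}\to M_{-j+1}$ and $\langle a\rangle\colon M_{-j}\to M_{-j}$. The transfers $\Tr$ are defined on $M_{-j}$ for $j\geq2$. They are transitive and commute with the operators coming from the smaller field. Since $-1$ is a square, we have
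\begin{equation}\label{symbols}
[ab]=[a]+\langle a\rangle[b],\qquad [a^2]=2[a].
\end{equation}
If $a$ is a unit at $v$, then $\partial_v$ commutes with $\langle a\rangle$. If moreover $t$ is a uniformizer, used to trivialize the twist, then
\begin{equation}\label{residues}
\partial_v([a]m)=-[\bar a]\,\partial_vm,\qquad
\partial_v([at]m)=\langle\bar a\rangle\,\bar m\ \text{ for unramified } m.
\end{equation}

\item\label{Stable} A \emph{homotopy module} is a sequence of sheaves $N_j$, $j\in\Z$, with isomorphisms $(N_{j+1})_{-1}\cong N_j$. Kernels, cokernels and filtered colimits of homotopy modules are formed termwise. For homotopy modules, the formalism of \ref{RS} holds in all degrees and on singular schemes, and proper push-forward commutes with the differential \cite{Fe}. We call a sheaf \emph{stable} if it is a term of a homotopy module. The sheaves $\mathbf K_n^{MW}$, $\mathbf K_n^M$ and $\mathbf K_n^M/2$ are stable, and so are the sheaves $\mathbf K_n$ and $\mathbf K_n^{Sp}$ of Quillen and symplectic $K$-theory.

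\item\label{Rep} (\cite[\S\S2.4, 4.1, 4.3]{AHW}.) Let $G$ be split semisimple, let $BG$ be the $\A^1$-localization of its Nisnevich classifying space, and let $X$ be smooth and affine. Then $\Omega BG\simeq G$, and $[X,BG]$ is the set of classes of Nisnevich locally trivial $G$-torsors. The group $[X,G]$ is the quotient of $G(X)$ by the subgroup of elements $\alpha(1)$, where $\alpha\in G(X\times\A^1)$ and $\alpha(0)=1$. If $H\subset G$ is split semisimple, the Nisnevich quotient $G/H$ is the fibre of $BH\to BG$. By \cite{Vo}, $[X,\SL_r]=\SL_r(X)/\E_r(X)$ for $r\geq3$.

\item\label{Loc} (\cite[\S4]{AFH}.) Let $\cY$ be a connected motivic space that is simple, that is, $\pi_1$ acts trivially on all $\pi_i$. It has a functorial localization $\cY\to\cY\hf$, with homotopy sheaves
\[
\pi_i'(\cY):=\pi_i(\cY)\otimes\Z\hf .
\]
This map induces isomorphisms on cohomology with coefficients in sheaves of $\Z\hf$-modules. By obstruction theory, a map of simple spaces that induces isomorphisms on all such cohomology groups becomes an equivalence after localization.
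\end{enumerate}

\section{A rigidity theorem}

\begin{notation}\label{Not}
Fix an odd prime $p$. Let $\Lambda$ be the strict henselization of $\Z_{(p)}$, with fraction field $K$ and residue field $k$. Let $F$ be either $K$ or $k$; both satisfy the assumptions of \S2.

Let $A=\Lambda[X_1,\dots,X_{n-1}]/I$ and $B=A[T]$, so that $\Spec B$ is closed in $\A^n_\Lambda$. A \emph{neighbourhood} of $\Spec B$ in an affine scheme containing it is an affine \'etale scheme over that scheme, together with a lifting of the closed immersion. Let $U=U(A)$ be the limit of the neighbourhoods of $\Spec B$ in $\A^n_\Lambda$, that is, the henselization along $\Spec B$. The subscheme $U_0=\{T=0\}$ of $U$ is the henselization of $\A^{n-1}_\Lambda$ along $\Spec A$, so the projection gives a retraction $U\to U_0$. For a sheaf $M$ and a motivic space $\cY$ over $F$, put
\[
\tH^i(M)=\ker\bigl(H^i(U_F,M)\to H^i(U_{0,F},M)\bigr),\qquad
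\cM(\cY)=\operatorname{fib}\bigl(\cY(U_F)\to\cY(U_{0,F})\bigr).
\]
Because of the retraction, the groups $\tH^i$ form long exact sequences, and the map $\pi_0\cM(\cY)\to\pi_0\cY(U_F)$ has trivial kernel.
\end{notation}

\begin{theorem}\label{Rigid}
Let $M$ be a sheaf of $2$-primary torsion. Then $\tH^i(M)=0$ for $i\geq2$. If $M$ is a term of a homotopy module of $2$-primary torsion, then $\tH^i(M)=0$ for all $i\geq0$.
\end{theorem}

\begin{proof}
Cohomology commutes with filtered colimits. Filtering by the kernels of the powers of $2$, we may assume that $M$, and in the second case the whole homotopy module, is killed by $2$. Signs then play no role. A class in $H^i(U_F,M)$ comes from some $\xi\in H^i(Y_F,M)$, where $e\colon Y\to\A^n_\Lambda$ is a neighbourhood of $\Spec B$.

\medskip
\noindent\textbf{Step 1: A family of curves in $Y$.}
Let $Z$ be the coordinate on $\A^1$. Choose a closed immersion $\iota\colon Y\times\A^1\to\A^m$ whose first coordinate is the constant $1$. Let $P=Y\times Y\times\mathrm{Mat}_{n\times m}$, with points $(y_0,y_1,c)$; all products are over $\Lambda$. Consider the subscheme of $P\times\A^1\times Y$ defined by
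\begin{equation}\label{curve}
e(y)=(1-Z)\,e(y_0)+Z\,e(y_1)+Z(1-Z)\,c\,\iota(y,Z).
\end{equation}
Let $C$ be its open part that is \'etale over $P\times\A^1$. Then $\pi\colon C\to P$ is a smooth curve, and $dZ$ trivializes $\omega_{C/P}$. It has disjoint sections $s_0=(Z=0,\ y=y_0)$ and $s_1=(Z=1,\ y=y_1)$. Let $D$ be their union.

Define $\rho\colon U\to P$ as follows: $y_1$ is the natural map $U\to Y$, $y_0$ is its composite with $U\to U_0\subset U$, and $c=0$. The map $\rho$ embeds $\Spec B$ as a closed subscheme of $P$, and it lifts to every neighbourhood of $\Spec B$ in $P$. It therefore suffices to prove that
\begin{equation}\label{goal}
y_0^*\xi=y_1^*\xi\quad\text{in }H^i(P_F,M)
\end{equation}
after replacing $P$ by such a neighbourhood. The following three properties survive this replacement.

\begin{enumerate}[label=(\alph*)]
\item \emph{The map $(y,Z)\colon C\to Y\times\A^1$ is smooth.} Indeed, \eqref{curve} can be solved for $e(y_1)$ where $Z\neq0$, and for $e(y_0)$ where $Z\neq1$.

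\item \emph{The curve $C\times_P\Spec B$ contains $\A^1_B$ as an open subscheme, with $s_0$ and $s_1$ as the sections $0$ and $1$.} Indeed, the substitution $T\mapsto TZ$ gives a map $\A^1_B\to\Spec B\to Y$ that satisfies \eqref{curve}. This is a section of the \'etale map $C\times_P\Spec B\to\A^1_B$.

\item \emph{Let $V\subset Y_F$ be closed of codimension $\geq2$, and let $w$ be a generic point of $y^{-1}(V)$. Then $F(w)=F(\pi(w))$.} To see this, put $V'=V_{\mathrm{red}}\times(\A^1\setminus\{0,1\})$, so that $\dim V'<n$. At a geometric point over $w$, the point $\nu=(y,Z)$ is a smooth point of $V'$, and $c$ is generic among the matrices for which \eqref{curve} holds at $\nu$. If $\nu'\neq\nu$ is another point of $V'$, then $\iota(\nu)$ and $\iota(\nu')$ are linearly independent, so \eqref{curve} at $\nu'$ imposes $n$ further independent conditions on $c$. The same holds for a tangent direction at $\nu$. Since $\dim V'<n$, the equations \eqref{curve} cut out just the reduced point $\nu$ on $V'$. This proves (c).
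\end{enumerate}

\noindent\textbf{Step 2: A double cover.}
Choose an open immersion $j\colon C\to\overline C$ with $\overline C$ proper over $P$. There is an exact sequence
\[
H^1_{\et}(\overline C\setminus D,\,j_!\mu_2)\longrightarrow H^2_{\et,D}(C,\mu_2)\longrightarrow H^2_{\et}(P,R\pi_!\mu_2).
\]
Let $\delta$ be the image in the last group of the cycle class of $D$. By (b) and proper base change, the restriction of $\delta$ to $\Spec B$ comes from the compactly supported class of the divisor $\{0,1\}$ on $\A^1_B$. The trace isomorphism identifies that class with its degree $2=0$ in $H^0(\Spec B,\Z/2)$. By \ref{Hensel} we may shrink $P$ so that $\delta=0$. We obtain a class $\tau\in H^1_{\et}(\overline C\setminus D,\mu_2)$ that is trivial on $\overline C\setminus C$ and whose boundary is the class of $D$.

The divisor $D$ is open and closed in the divisor $Z(Z-1)=0$. Let $C'\subset C$ be the complement of the rest of the latter. On $C'\setminus D$, the class $\tau$ is the sum of the Kummer class of $Z(Z-1)$ and a class $\tau'\in H^1_{\et}(C',\mu_2)$. The line $\A^1_B$ lies in $C'$, so $s_0^*\tau'$ and $s_1^*\tau'$ agree on $\Spec B$. After shrinking $P$ again, they are the same class $u\in H^1_{\et}(P,\mu_2)$. Locally $u$ is the square class of a unit, so $\langle u\rangle$ is defined.

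\medskip
\noindent\textbf{Step 3: Reciprocity.}
Represent $\xi$ by a cocycle $\zeta\in RS^i(Y_F,M)$, and let $z=(z_w)$ be its pull-back along the smooth map $y\colon C_F\to Y_F$. By (a), no point $w$ in the support of $z$ lies on $D$. By \eqref{symbols}, the elements
\[
b_w=[\tau(w)]\,z_w\in M_{-i+1}\bigl(F(w);\ \omega_{F(w)/F}\otimes\omega_{P_F/F}^{-1}\bigr)
\]
depend only on the square classes $\tau(w)$. Here $dZ$ has been used to identify the twists. Let $x\in\overline C_F$ be a point of dimension one less than the points $w$. We compute
\[
(\partial b)_x=\sum_{w,v}\Tr_{F(v)/F(x)}\partial_vb_w,
\]
where $v$ runs over the points above $x$ of the normalization of the closure of $w$ in $\overline C_F$.

If $x\notin C$, then $\tau(w)$ is represented by a unit at $v$ whose residue is a square. Hence $\partial_vb_w=0$, by \eqref{symbols} and \eqref{residues}.

If $x\in C\setminus D$, then $(\partial b)_x=[\tau(x)]\,(dz)_x=0$.

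Suppose that $x$ lies on the section $s_l$, $l\in\{0,1\}$, and in the closure of some $w$. By (a), this $w$ is unique, its closure is regular at $x$ with uniformizer $Z-l$, and $z_w$ is unramified at $x$, with value the component of $y_l^*\zeta$ at $\pi(x)$. By \eqref{residues} and Step~2, $(\partial b)_x$ is $\langle u\rangle$ times this component.

Altogether,
\begin{equation}\label{boundary}
\pi_*\partial b=\langle u\rangle\,(y_0^*\zeta+y_1^*\zeta).
\end{equation}
For a homotopy module, the left side equals $d\pi_*b$ by \ref{Stable}. For general $M$ and $i\geq2$, property (c) lets us regard $b_w$ as an element attached to the point $\pi(w)$, which has codimension $i-1$. This defines $\pi_*b\in RS^{i-1}(P_F,M)$ without any transfer. The closure of $w$ is proper and birational over the closure of $\pi(w)$. So the valuations occurring in $d\pi_*b$ are exactly those $v$ above for which $F(x)$ is finite over $F(\pi(x))$. Transitivity of the transfers on $M_{-i}$ now gives $d\pi_*b=\pi_*\partial b$.

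In both cases, \eqref{boundary} shows that $y_0^*\zeta+y_1^*\zeta=d(\langle u\rangle\pi_*b)$. This proves \eqref{goal}.
\end{proof}

\begin{corollary}\label{Invert}
Let $\cY$ be a simply connected motivic space over $F$. Assume that $\pi_2\cY$ is an extension of stable sheaves, and that $\pi_3\cY$ is an extension of quotients of stable sheaves. Then $\pi_0\cM(\cY)\to\pi_0\cM(\cY\hf)$ has trivial kernel, and $\pi_0\cM(\Omega\cY)\to\pi_0\cM(\Omega\cY\hf)$ is bijective.
\end{corollary}

\begin{proof}
It suffices to show that the fibre of $\cM(\cY)\to\cM(\cY\hf)$ over the base point is simply connected. Let $\mathcal C_l$ be the complex $\pi_l\cY\to\pi_l'\cY$, placed in degrees $0$ and $1$. Its cohomology sheaves are the $2$-primary torsion of $\pi_l\cY$ and $\pi_l\cY\otimes\Z/2^\infty$. The Postnikov tower of $\cY$ gives a tower for our fibre, whose $l$-th layer has $j$-th homotopy group $\tH^{l-j}(\mathcal C_l)$. This tower converges, because all neighbourhoods have the same dimension. We must therefore show that
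\[
\tH^{l}(\mathcal C_l)=\tH^{l-1}(\mathcal C_l)=0\qquad(l\geq2).
\]
For $l\geq4$ this follows from the first part of Theorem~\ref{Rigid}. For $l=2$ it follows from the second part, since $\mathcal C_l$ is an exact functor of $\pi_l\cY$.

For $l=3$, the only group not covered by the first part is $\tH^1(\pi_3\cY\otimes\Z/2^\infty)$. The sheaf in question is an extension of quotients of sheaves $N\otimes\Z/2^\infty$ with $N$ stable, and $\tH^1(N\otimes\Z/2^\infty)=0$ by the second part. Since $\tH^2$ vanishes on sheaves of $2$-primary torsion, $\tH^1$ is right exact on them. So this group vanishes too.
\end{proof}

\section{The odd orthogonal group as a factor of the linear group}

In this section $F$ is any field as in \S2. Let $\sigma(g)=\tp g^{-1}$, and let $\SO_r\subset\SL_r$ be the group fixed by $\sigma$. It is split, since $-1$ is a square. Put
\[
\Sigma_n=\SL_n/\SL_{n-1}=\{(x,y)\in\A^n\times\A^n: x\cdot y=1\}\simeq\A^n\setminus0 .
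\]
The involution $\sigma$ acts on $\Sigma_n$ by exchanging $x$ and $y$.

\begin{lemma}\label{Sign}
For $n\geq2$ and $i\geq1$, $\sigma$ acts on $\pi_i'(\Sigma_n)$ as $(-1)^n$.
\end{lemma}

\begin{proof}
Write $x=u+\sqrt{-1}\,v$ and $y=u-\sqrt{-1}\,v$. Then $\Sigma_n$ is the unit sphere in $\A^{2n}$, the base point $e$ is a coordinate vector, and $\sigma$ is a product of $n$ coordinate reflections fixing $e$. A product of an even number of such reflections has spinor norm $1$ in $\SO_{2n-1}(F)$. It is therefore a product of root elements, and is homotopic to the identity by a homotopy fixing $e$. This settles the case of even $n$.

Let $n$ be odd. By the same remark, $\sigma$ is homotopic to the map $s$ that is $-1$ on $e^\perp$. Define $\mu\colon\Sigma_n\times\Sigma_n\to\Sigma_n$ by $\mu(a,b)=2(a\cdot b)a-b$, and put $\vartheta(a)=\mu(a,e)$. Since $\mu(a,a)=a$ and $\mu(e,b)=s(b)$, we have $\vartheta_*+s_*=1$ on all homotopy sheaves.

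A reflection acts by $-1$ on the top \'etale cohomology of a sphere, so $\deg s$ has rank $-1$. Thus $\deg\vartheta=2+\epsilon$, with $\epsilon\in GW(F)$ of rank $0$. As $-1$ is a square, $2\epsilon=\epsilon^2=0$, and so $\vartheta\circ\vartheta$ has degree $4$. By \ref{Degree} it induces multiplication by $4$ on reduced cohomology. By \ref{Loc}, $\vartheta_*=1-s_*$ is invertible on $\pi_i'$. Since $s_*^2=1$, it follows that $s_*=-1$.
\end{proof}

Let $r=2m+1\geq3$. In suitable coordinates $(z,a,b)\in\A^1\times\A^m\times\A^m$, the quadratic form is $z^2+a\cdot b$. Let $\Gamma$ be the variety of its non-zero isotropic vectors. Let $\Pi$ be the hyperbolic plane fixed pointwise by $\SL_{r-2}$, and choose as base point of $\Gamma$ a vector $f\in\Pi$. We may assume that $f$ has coordinates $z=0$, $a=0$, $b=(0,\dots,0,-1)$. The map $\SO_r/\SO_{r-2}\to\Gamma$, $g\mapsto gf$, is an affine bundle and hence an equivalence.

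Recall that $\pi_0(\SO_r)=\mathbf K_1^M/2$, by the spinor norm. We write $\SO_r^0$ for the identity component of the motivic space $\SO_r$. Thus $B\SO_r^0$ is the universal cover of $B\SO_r$, and $\Spin_r\to\SO_r^0$ is a double covering.

\begin{lemma}\label{Cone}
The projection $\varphi\colon\Gamma\to\A^{2m}\setminus0$, $(z,a,b)\mapsto(a,b)$, induces isomorphisms on $\pi_i'$ for $i\geq1$.
\end{lemma}

\begin{proof}
Let $m=1$. The double covering $\A^2\setminus0\to\Gamma$, $(x,y)\mapsto(xy,x^2,-y^2)$, induces isomorphisms on $\pi_i'$. Its composite with $\varphi$ has degree $4$. It is therefore homotopic to the fourth power map of $\SL_2\simeq\A^2\setminus0$, which induces multiplication by $4$.

Let $m\geq2$. Then $\Gamma$ is the fibre of the map $B\SO_{r-2}^0\to B\SO_r^0$ between simply connected spaces, so it is connected and simple. By \ref{Loc}, it suffices to consider cohomology with coefficients in a sheaf of $\Z\hf$-modules. The open sets $\{a\neq0\}$ in the source and the target are iterated affine bundles over $\A^m\setminus0$, so $\varphi$ is an equivalence between them.

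It remains to consider cohomology with supports in $\{a=0\}$. By Mayer--Vietoris we may restrict $b$ to an open set $O$ on which some $b_j$ is invertible. Replace the coordinate $a_j$ by $-a\cdot b$. Then $\varphi$ becomes the self-map of $O\times\A^m$ that squares one coordinate. By \ref{Degree}, it induces multiplication by $2$ on cohomology with supports in $O\times0$.
\end{proof}

\begin{theorem}\label{Harris}
For odd $r\geq3$ and $i\geq1$, the map $\pi_i'(\SO_r)\to\pi_i'(\SL_r)^\sigma$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $V=\SL_r/\SL_{r-2}$. We claim that
\begin{equation}\label{Stiefel}
\pi_i'(\SO_r/\SO_{r-2})\xrightarrow{\ \sim\ }\pi_i'(V)^\sigma\qquad(i\geq1).
\end{equation}
For $r=3$ this is the theorem. For larger $r$ the theorem follows from it by induction and the five lemma, since taking $\sigma$-invariants is exact on $\Z\hf$-modules.

Apply Lemma~\ref{Sign} to the equivariant fibre sequence $\Sigma_{r-1}\to V\to\Sigma_r$. It shows that $\pi_i'(V)\to\pi_i'(\Sigma_r)$ is surjective, with kernel $\pi_i'(V)^\sigma$.

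Let $\widetilde V$ be the variety of pairs $(v,\lambda)$ consisting of a non-zero vector and a non-zero linear form with $\lambda(v)=0$. Let $\beta$ be the polar bilinear form. The group $\SL_r$ is transitive on $\widetilde V$, and the stabilizer of $(f,\beta(f,\cdot))$ is the semidirect product of $\SL_{r-2}$ and a split unipotent group. Hence $V\simeq\widetilde V$. The projection $(v,\lambda)\mapsto v$ is homotopic to the map $V\to\Sigma_r\simeq\A^r\setminus0$, because $f$ and the last basis vector are joined by a line in $\Pi\setminus0$. Therefore the inclusion of its fibre over $(1,0,0)$,
\[
\kappa\colon\A^{2m}\setminus0\to\widetilde V,\qquad(a,b)\mapsto\bigl((1,0,0),\,(0,b,-a)\bigr),
\]
induces an isomorphism onto $\pi_i'(V)^\sigma$. Base points do not matter here, since $\widetilde V$ is connected and simple.

For $t\in\Gm$, define $\psi_t\colon\Gamma\to\widetilde V$ by
\[
\psi_t(z,a,b)=\bigl((z,a,b),\,((1+t)z,\ b,\ ta)\bigr).
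\]
The linear form is non-zero, and it takes the value $(1+t)(z^2+a\cdot b)=0$ on the vector. The point $\psi_t(f)$ does not depend on $t$, and $\psi_1$ is the map in \eqref{Stiefel}. For a local section $x$ of $\pi_i(\Gamma)$ we can write $(\psi_t)_*x=(\psi_1)_*x+[t]x'$, with $x'$ a section of $\pi_i(\widetilde V)_{-1}$. Since $2[-1]=[1]=0$, the maps $\psi_1$ and $\psi_{-1}$ agree on $\pi_i'$.

Finally, moving the vector $(z,a,b)$ along the straight line to $(1,0,0)$ is a homotopy from $\psi_{-1}$ to $\kappa\circ\varphi$. Now \eqref{Stiefel} follows from Lemma~\ref{Cone}.
\end{proof}

Put $G=\SL_r$, $H=\SO_r$ and $H^0=\SO_r^0$. Define $X$ by the fibre sequence
\[
G\xrightarrow{\ \mathsf p\ }X\longrightarrow BH^0\longrightarrow BG.
\]
Since $BH^0$ and $BG$ are simply connected, $X$ is connected and simple. The map $g\mapsto g\,\tp g$ factors through $G/H$, so it induces a map $\mathsf j\colon X\to G$. This map is unchanged by composition with the transpose.

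\begin{corollary}\label{Polar}
Let $r\geq3$ be odd. After localization away from $2$, the map $X\times H^0\to G$, $(x,\alpha)\mapsto\mathsf j(x)\alpha$, is an equivalence, and the map $X\to BH^0$ is null-homotopic.
\end{corollary}

\begin{proof}
By Theorem~\ref{Harris}, $\mathsf p_*$ identifies $\pi_i'(X)$ with $\pi_i'(G)/\pi_i'(G)^\sigma$. Since $\mathsf j_*\mathsf p_*=1-\sigma$, the map $\mathsf j_*$ identifies $\pi_i'(X)$ with the $(-1)$-eigenspace of $\sigma$. This gives the first assertion. Also $\mathsf p_*\mathsf j_*=2$, so $\mathsf p$ has a section after localization. This gives the second.
\end{proof}

\begin{lemma}\label{Low}
For odd $r\geq3$, the spaces $BG$ and $BH^0$ satisfy the hypotheses of Corollary~\ref{Invert}.
\end{lemma}

\begin{proof}
We use the usual stabilization sequences (see \cite{AF}). We have $\pi_2B\SL_n=\mathbf K_2^M$ for $n\geq3$, and $\pi_3B\SL_n=\mathbf K_3$ for $n\geq4$. We also have $\pi_2B\Sp_2=\pi_2B\Sp_4=\mathbf K_2^{MW}$ and $\pi_3B\Sp_4=\mathbf K_3^{Sp}$. The maps $B\SL_3\to B\SL_4$ and $B\Sp_2\to B\Sp_4$ have fibre $\A^4\setminus0$. So they are surjective on $\pi_3$, with kernel a quotient of $\mathbf K_4^{MW}$. This deals with $\SL_r$, with $\Spin_3=\Sp_2$ and with $\Spin_5=\Sp_4$.

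The quadrics $\Spin_{n+1}/\Spin_n$ are $2$-connected for $n\geq6$, by \ref{Degree} and \cite{ADF}. Hence, for $r\geq7$, the map $B\SL_4=B\Spin_6\to B\Spin_r$ is bijective on $\pi_2$ and surjective on $\pi_3$.

Finally, $\pi_3BH^0=\pi_3B\Spin_r$, and $\pi_2BH^0$ is an extension of $\mu_2\cong\mathbf K_0^M/2$ by $\pi_2B\Spin_r$.
\end{proof}

\section{Local-Global Principle for the \'etale topology}

We write $A_{\mathfrak m}^{sh}$ for the strict henselization of $A_{\mathfrak m}$.

\begin{theorem}[\textbf{Local-Global Principle}]\label{LG}
Let $q_0$ be a quadratic space of rank $\geq3$ over a ring $A$, isotropic over every local ring of $A$. Let $\cE$ be an $\SO(q_0)$-torsor over $A[T]$ that is trivial along $T=0$. If $\cE$ is trivial over $A_{\mathfrak m}^{sh}[T]$ for every maximal ideal $\mathfrak m$, then $\cE$ is trivial.
\end{theorem}

\begin{proof}
By \ref{Quillen} we may assume that $A$ is local, with residue field $\kappa$. Then $\cE$ is trivial over $A'[T]$ for some standard \'etale algebra $A'=A[y]_g/(f)$, with $f$ monic and $A'\otimes\kappa\neq0$. Write $\cE(a)$ for the pull-back of $\cE$ by $T\mapsto a$.

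Let $R$ be the henselization of $A[y]_g$ along $f$. Since $A'$ is \'etale over $A$, the ring $R$ is an $A'$-algebra. So there is an isomorphism $\theta(T)\colon\cE(0)\to\cE(T)$ over $R[T]$. Let $X,V$ be variables. Patch $\cE(X+V/f)$ over $A[y]_{fg}[X,V]$ with $\cE(X)$ over $R[X,V]$, by means of $\theta(X+V/f)\,\theta(X)^{-1}$. We get a torsor over $A[y]_g[X,V]$, identified with $\cE(X)$ along $V=0$.

By Milnor patching with $\cE(X)$ over $A[y][X]$, we obtain a torsor over the ring
\[
A[y]_g[X,V]\times_{A[y]_g[X]}A[y][X]\;=\;\varinjlim_NA[y][X,V_N],\qquad V=g^NV_N .
\]
It is isomorphic to $\cE(X+V/f)$ after inverting $f$. The torsor and this isomorphism descend to a finite stage. Thus, for some $N$, there is a torsor $\mathcal F$ over $A[y][X,V_N]$ with
\[
\mathcal F|_{V_N=0}\cong\cE(X),\qquad\mathcal F[1/f]\cong\cE(X+g^NV_N/f).
\]

The image of $g^N$ in $\kappa[y]/(f)$ is non-zero. Taking for $a$ a suitable power of $y$ times a unit, we can therefore write $g^Na=b+fc$ in $A[y]$, with $b$ monic of degree $\deg f-1$. Substitute $X=-Tyc$ and $V_N=Tya$ in $\mathcal F$. The result is a torsor over $A[T][y]$ that is $\cE(0)$ along $y=0$, and is $\cE(Tyb/f)$ where $f$ is invertible.

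The function $yb/f$ is regular on $\mathbb{P}^1\setminus\{f=0\}$ and takes the value $1$ at infinity. So our torsor extends to $\mathbb{P}^1_{A[T]}$, and its restriction to $y=\infty$ is $\cE$. It is trivial along $y=0$. By \ref{Horrocks}, applied with the coordinate $1/y$, it is trivial along $y=\infty$ as well.
\end{proof}

\begin{corollary}\label{LGQ}
Let $A$ be local, and let $Q$ be a quadratic $A[T]$-space of rank $\geq3$ with $Q/TQ$ isotropic. If $Q$ becomes extended over $A^{sh}[T]$, then $Q$ is extended.
\end{corollary}

\begin{proof}
Let $q_0=Q/TQ$. The isometries $q_0\otimes A[T]\to Q$ form a torsor under the orthogonal group of $q_0$. The associated $\mu_2$-torsor is trivialized along $T=0$, and this trivialization extends uniquely to $A[T]$. The isometries compatible with it form an $\SO(q_0)$-torsor. Over $A^{sh}[T]$ there is an isometry that is the identity modulo $T$, and it is a section of this torsor. Apply Theorem~\ref{LG}.
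\end{proof}

\section{Extendability of Quadratic Spaces}

We first construct square roots of symmetric matrices on each fibre of $U$ over $\Lambda$, and show that they are unique up to homotopy. We keep Notation~\ref{Not} and the notation $G$, $H$, $H^0$, $X$ of \S4.

\begin{lemma}\label{Root}
Let $r\geq3$ be odd. Let $S\in\SL_r(U_F)$ be symmetric, equal to $1$ on $U_{0,F}$, and Zariski locally of the form $g\,\tp g$ with $\det g=1$.
\begin{enumerate}[label=\upshape(\roman*)]
\item There is $g\in\SL_r(U_F)$ such that
\begin{equation}\label{root}
g\,\tp g=S,\qquad g=1\text{ on }U_{0,F},\qquad g^{-1}\,\tp g\in\E_r(U_F).
\end{equation}
\item If $g$ and $g'$ both satisfy \eqref{root}, then there is $\alpha\in\SO_r(U_F\times\A^1)$ with $\alpha(0)=1$ and $\alpha(1)=g^{-1}g'$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Corollary~\ref{Invert} and Lemma~\ref{Low}, the groups $\pi_0\cM(G)$ and $\pi_0\cM(H^0)$ do not change when $G$ and $H^0$ are localized. Corollary~\ref{Polar} therefore gives a bijection
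\begin{equation}\label{decomp}
\pi_0\cM(X\hf)\times\pi_0\cM(H^0)\xrightarrow{\ \sim\ }\pi_0\cM(G),\qquad(x,\alpha)\mapsto\mathsf j(x)\alpha.
\end{equation}
Moreover, squaring is bijective on $\pi_0\cM(G)$, because it is a self-equivalence of $G\hf$.

(i) The solutions of $g\,\tp g=S$ in $\SL_r$ form a Zariski locally trivial $H$-torsor, trivialized on $U_{0,F}$. Its class in $\pi_0\cM(BH)$ lifts to $\pi_0\cM(BH^0)$, because $\tH^1(\mathbf K_1^M/2)=0$ by Theorem~\ref{Rigid}. The induced $G$-torsor is trivial, so the lifted class comes from $\pi_0\cM(X)$. By Corollary~\ref{Polar} it dies in $\pi_0\cM(BH^0\hf)$, and by Corollary~\ref{Invert} it is trivial. By \ref{Rep}, the torsor has a section $g$. Multiplying $g$ on the right by the inverse of its value at $T=0$, we may assume that $g=1$ on $U_{0,F}$.

Write the class of $g$ as $\mathsf j(x)\alpha$, according to \eqref{decomp}. By \ref{Rep}, $\alpha$ is represented by an element of $\SO_r(U_F)$, which we may take to be $1$ on $U_{0,F}$. Replace $g$ by $g\alpha^{-1}$. The class of $g$ is now $\mathsf j(x)$, which is invariant under transposition. Hence $g^{-1}\,\tp g\in\E_r(U_F)$, by \ref{Rep}.

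(ii) In $\pi_0\cM(G)$, both $g^2$ and $g'^2$ have the class of $S$. So $g$ and $g'$ have the same class. The element $g^{-1}g'$ lies in $\SO_r(U_F)$, and its spinor norm lies in $\tH^0(\mathbf K_1^M/2)=0$. It therefore defines an element of $\pi_0\cM(H^0)$ with trivial image in $\pi_0\cM(G)$. This element is trivial by \eqref{decomp}, and \ref{Rep} provides the homotopy.
\end{proof}

\begin{lemma}\label{Core}
Let $A$ be a strictly henselian local ring. Then every free quadratic $A[T]$-space of odd rank $r$ is extended.
\end{lemma}

\begin{proof}
Every unit of $A$ is a square. So we may choose a basis whose Gram matrix $S$ satisfies $S(0)=1$. A unit of $A[T]$ with constant term $1$ is unipotent, and hence is the square of another such unit. This settles the case $r=1$, and for $r\geq3$ it allows us to assume that $\det S=1$. We must solve $g\,\tp g=S$.

The ring $A$ is an algebra over the ring $\Lambda$ of Notation~\ref{Not}, where $p$ is the residue characteristic if that is positive, and any odd prime otherwise. Replace $A$ by the $\Lambda$-subalgebra generated by the coefficients of $S$, and choose a presentation of it as in Notation~\ref{Not}.

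Lift $S$ to a symmetric polynomial matrix that is $1$ modulo $T$. On $U$, its determinant lies in $1+IT\mathcal O(U)$, and so is the square of an element of this set. After rescaling a basis vector we get a symmetric lift in $\SL_r(U)$ that is $1$ on $U_0$. We call it $S$ again.

By \ref{Karoubi}, the forms $S$ and $1$ are Witt equivalent over $B$. By \ref{Hensel}, they are Witt equivalent over $U$. By Witt cancellation, they are isometric over every local ring of $U$. Since $r$ is odd, these isometries can be taken to have determinant $1$. Thus the $\SO_r$-torsor
\[
\cE=\{g\in\SL_r: g\,\tp g=S\}
\]
over $U$ is Zariski locally trivial. It suffices to show that $\cE$ is trivial.

Let $N=U(A/pA)$. This is also the henselization of $U$ along $p=0$, and $N_k=U_k$. Lemma~\ref{Root}(i), with $F=k$, gives a solution of \eqref{root} over $U_k$. Lift it by \ref{Hensel} to $g_1\in\cE(N)$. Normalize $g_1$ to be $1$ at $T=0$; this does not change it modulo $p$. The matrix $g_1^{-1}\,\tp g_1\in\SL_r(N)$ is elementary modulo $p$. Since $p$ lies in the Jacobson radical of $\mathcal O(N)$, it is elementary.

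Lemma~\ref{Root}(i), with $F=K$, gives a solution $g_2$ of \eqref{root} over $U_K$. Both $g_1$ and $g_2$ satisfy \eqref{root} over $N_K$. By Lemma~\ref{Root}(ii), applied to the ring $A/pA$ and the field $K$, there is $\alpha\in\SO_r(N_K\times\A^1)$ with $\alpha(0)=1$ and $\alpha(1)=g_2^{-1}g_1$.

The data $g_1$ and $\alpha$ are defined over some affine \'etale $N'\to U$ that is an isomorphism modulo $p$. Use $\alpha$ to patch the trivial torsors over $U_K\times\A^1$ and $N'\times\A^1$. We get an $\SO_r$-torsor over $U\times\A^1$ whose fibre at $0$ is trivial and whose fibre at $1$ is $\cE$. It becomes trivial over the \'etale cover $U_K\sqcup N'$ of $U$. By Theorem~\ref{LG} it is trivial, and hence so is $\cE$.
\end{proof}

\begin{theorem}\label{Local}
Let $A$ be a local ring in which $2$ is invertible. Let $Q$ be a quadratic $A[T]$-space such that $Q/TQ$ has Witt index $\geq1$.
\begin{enumerate}[label=\upshape(\roman*)]
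\item If the rank of $Q$ is odd, then $Q$ is extended from $A$ if and only if it is free as a module.
\item If the rank of $Q$ is even, then $Q$ is extended from $A$ if and only if it has a basis containing a vector whose length is a unit.
\end{enumerate}
\end{theorem}

\begin{proof}
The conditions are necessary, because spaces over $A$ are diagonalizable. In case (i), sufficiency follows from Lemma~\ref{Core} and Corollary~\ref{LGQ}.

In case (ii), let $v$ be the given basis vector. Then $Q=A[T]v\perp Q'$, and $Q'\cong Q/A[T]v$ is free of odd rank. Free spaces of rank one are extended, so we are done if $Q$ has rank $2$. Otherwise, both summands are extended over $A^{sh}[T]$ by Lemma~\ref{Core}, and Corollary~\ref{LGQ} applies to $Q$.
\end{proof}

\begin{theorem}\label{Main}
Let $A$ be any commutative ring in which $2$ is invertible. Let $Q$ be a quadratic $A[T_1,\dots,T_n]$-space whose underlying module is extended from $A$. Then $Q\perp h$ is extended from $A$.
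\end{theorem}

\begin{proof}
Let $n=1$. By \ref{Quillen} we may assume that $A$ is local. Then $Q$ is free, and $Q\perp h=Q\perp\langle1,-1\rangle$ satisfies the conditions of Theorem~\ref{Local}.

In general, put $R=A[T_1,\dots,T_n]$ and pull $Q$ back to $R[T]$ by $T_i\mapsto T_iT$. The underlying module of the resulting space is extended from $R$. Apply the case of one variable over $R$, and compare the specializations $T=1$ and $T=0$.
\end{proof}

In particular, if all finitely generated projective $A[T]$-modules are extended, then so are all spaces $Q\perp h$. For equicharacteristic regular local rings, this gives the theorem of \cite{AR} on the spaces $Q\perp h^n$, with $n\geq1$ in place of $n\geq d$. It applies also to all regular rings of dimension at most three that contain $\frac12$, by \cite{Lam,Rao2,Li}. When the module is only stably extended, we get the following improvement of the theorem of Suslin and Kopeiko.

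\begin{corollary}\label{Dim}
Let $A$ be a Noetherian ring of dimension $d$ in which $2$ is invertible. Let $Q$ be a quadratic $A[T]$-space whose underlying module is stably extended, a condition that always holds if $A$ is regular.
\begin{enumerate}[label=\upshape(\roman*)]
\item The space $Q\perp h^n$ is extended for every $n\geq\max(1,d/2)$.
\item Suppose that $Q/TQ$ is isotropic over every local ring of $A$, and that $Q$ has rank $r\geq3$. If $r$ is odd and $r>d$, or if $r$ is even and $r>2d$, then $Q$ is extended.
\end{enumerate}
\end{corollary}

\begin{proof}
By \ref{Quillen} we may assume that $A$ is local, and we may assume that $Q\neq0$. Stably extended projective $A[T]$-modules of rank $>d$ are extended \cite{Sw}, and hence free.

(i) If $Q$ has odd rank, then $Q\perp h^n$ has odd rank at least $2n+1>d$, and Theorem~\ref{Local}(i) applies. If $Q$ has even rank, then $Q\perp h^{n-1}\perp\langle1\rangle$ is free for the same reason. So Theorem~\ref{Local}(ii) applies to its sum with $\langle-1\rangle$.

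(ii) For odd $r$, use Theorem~\ref{Local}(i). For even $r$, the space $Q$ is stably extended by \ref{Karoubi}. The ring $A^{sh}$ is Noetherian of dimension $d$, and over it $Q/TQ$ has Witt index $r/2>d$. So $Q$ is extended over $A^{sh}[T]$ by \cite{SK}. Now use Corollary~\ref{LGQ}.
\end{proof}

\begin{remark}\label{Sharp}
The plane $h$ cannot be omitted from Theorem~\ref{Main}, by \cite{Pa}. Nor does freeness alone suffice in Theorem~\ref{Local}(ii), even if $Q/TQ$ has Witt index $d$. Here are two examples.

(a) Let $A=\kappa[[z^2,z^3]]$, with $\kappa$ a field of characteristic $\neq2$. Let $L$ be Schanuel's non-free invertible fractional ideal $(z^2,1+zT)$ of $A[T]$. Since $L$ has two generators, $L\oplus L^{-1}$ is free. The hyperbolic space on $L$ reduces to $h$ modulo $T$. It is not extended, because its isotropic lines $L$ and $L^{-1}$ are not free.

(b) Let $R$ be the homogeneous coordinate ring of a smooth complex plane quartic. It is a normal domain of dimension two with $\operatorname{Pic}R=0$. By \cite{Sr}, there is a non-zero class $x\in K_0(R)$ of rank zero. Choose projective modules $P_\pm$ of rank two with classes $2\pm x$. They carry symplectic forms, so $P_+\otimes P_-$ is a quadratic space of rank four. The class $x$ lies in the second step of the $\gamma$-filtration, so $x^2=0$. Thus $P_+\otimes P_-$ is stably free, and it is free by Bass cancellation. Its even Clifford algebra is $\End P_+\times\End P_-$. This is not a product of matrix algebras over $R$, so the space is not $h^2$.

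Pull this space back along the homomorphism $R\to R[T]$ that multiplies elements of degree $j$ by $T^j$. We get a free space over $R[T]$ that reduces to $h^2$ and is not extended. By \ref{Quillen}, it remains non-extended over $R_{\mathfrak m}[T]$ for some maximal ideal $\mathfrak m$. In particular, the bound $r>2d$ in Corollary~\ref{Dim}(ii) is sharp for $d=2$, even for normal rings.
\end{remark}

\end{document}
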